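# Hard-core anyons in a harmonic trap at finite temperature: the large-$N$ density matrix from rigorous bosonization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the reduced one-body density matrix of many hard-core anyons in a one-dimensional harmonic trap at finite temperature. We prove that, on states whose excitations lie within a small power of $N$ levels of the Fermi level, the anyon bilinear equals its ground-state value times a vertex operator, with an error that vanishes in operator norm. It follows that temperature multiplies the ground-state density matrix by an explicit ratio of Jacobi theta functions. This holds uniformly over the whole cloud, for every non-fermionic statistics including Tonks–Girardeau bosons, and for temperatures growing as a small power of $N$. For anyons the canonical and grand-canonical ensembles differ at leading order. For arbitrary particle number and temperature, we also extend the anyonic contact relation to all orders in $1/k$ and show that the contact fixes the third moment of the momentum distribution.

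## I. Introduction

One-dimensional anyons interpolate between bosons and fermions. In the hard-core limit their eigenstates are free-fermion eigenstates multiplied by a phase [1]. The statistics therefore drops out of the density and the spectrum, and appears in the reduced one-body density matrix (ROBDM) and the momentum distribution.

Hao and Song [2] studied the trapped gas at finite temperature with Lenard's expansion [3,4]. They evaluated the ROBDM numerically for five particles and obtained the relation $C=\frac12(1-\cos\pi\chi)C_b$ between the anyonic and bosonic contacts, where $\chi$ is the statistical parameter. Pâţu later gave an exact formula suited to numerical work in and out of equilibrium [5]. These representations do not reveal the behaviour at large $N$.

At zero temperature that behaviour is well understood. The bosonic formula of Forrester, Frankel, Garoni and Witte [6] follows from a theorem of Krasovsky [7]. Its anyonic version was obtained by the replica method [8] and by field theory [9], and Charlier's theorem [10] proves it for $\chi>1/2$.

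At finite temperature, asymptotic analysis of the exact solution has concerned the uniform gas [11]. For trapped bosons the available descriptions assume a low-energy effective theory: the phase-fluctuation picture of Petrov, Shlyapnikov and Walraven [12], and the inhomogeneous Luttinger liquid [13], applied at finite temperature by Takács et al. [14]. Theta functions are familiar from bounded Luttinger liquids [15]. To our knowledge no such prediction has been proved for the trapped gas, and no large-$N$ thermal formula has been given for trapped anyons.

In this paper we derive the effective theory from the exact wavefunctions, as an operator statement with an error bound (Theorem 1). This gives the thermal ROBDM for all $0<\chi\le1$, in both ensembles, including nearby points and the edges of the cloud (Theorems 2 and 3). For bosons it proves the Luttinger-liquid prediction.

The closest mathematical precedents are the limit theorems for fixed Toeplitz minors of Bump and Diaconis and of Tracy and Widom, and Lyons's treatment of them by projections [16]. Here the weight is complex and singular, the matrix is not Toeplitz, and the number of excited particles grows with $N$.

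Section II contains the model and the bosonization theorem. Section III treats the ROBDM and the momentum distribution, Sec. IV treats Tan's contact, and Sec. V is a summary.

## II. Model and method

We use oscillator units and $k_B=1$. The orbitals are $\phi_m(t)=h_m(t)e^{-t^2/2}$, with energies $m+\frac12$, where the polynomials $h_m$ are orthonormal for $d\sigma=e^{-t^2}dt$. The anyonic eigenfunctions are
$$\psi^A=\psi^F\prod_{j<k}e^{-i\pi\chi\,\mathrm{sgn}(x_j-x_k)/2},$$
with $\psi^F$ a Slater determinant. Bosons have $\chi=1$ and fermions $\chi=0$.

For $x\le y$, let $u(t)=e^{i\pi\chi}$ on $I=(x,y)$ and $u(t)=1$ elsewhere. The ROBDM $\rho(x,y)$ is the expectation of the number-conserving form $\mathcal O$ defined on $N'$-fermion states by
$$\langle\psi',\mathcal O\psi\rangle=N'\int\overline{\psi'(y,\mathbf t)}\,\psi(x,\mathbf t)\prod_{i=1}^{N'-1}u(t_i)\,d\mathbf t. \tag{1}$$
Also $\rho(y,x)=\overline{\rho(x,y)}$, and $n(k)=(2\pi)^{-1}\iint\rho(x,y)e^{-ik(x-y)}dx\,dy$. We write $\rho_0$ for the ROBDM of the $N$-particle ground state.

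Put
$$\kappa=1-\chi,\qquad R=\sqrt{2N},\qquad s=t/R,\qquad X=x/R,\qquad Y=y/R.$$
Let $\theta=\arccos X$ and $\varphi=\arccos Y$, with arguments outside $[-1,1]$ replaced by $\pm1$. Define
$$\zeta=e^{-i\kappa(\theta-\varphi)},\qquad \gamma_k=\cos k\theta-\cos k\varphi-i\kappa(\sin k\theta-\sin k\varphi). \tag{2}$$
Note that $|\gamma_k|\le2$.

Throughout this section $0<\chi\le1$ is fixed, $N$ is large, $M$ is an integer, and
$$-R-1\le x\le y\le R+1,\qquad 1\le M\le N^{\chi/250},\qquad \eta=N^{-\chi/20}.$$
Implied constants depend only on $\chi$. For matrices, $O(\cdot)$ refers to the operator norm.

**Eliminating the Fermi sea.** Let $\nu=N-M-1$. Let $\mathcal F$ be the span of the Slater determinants, of any particle number, in which the core levels $0,\dots,\nu$ are filled and the levels from $N+M$ upward are empty. This is the Fock space of the $2M$ window levels $\nu+1+j$, $0\le j<2M$. Let $Q$ project onto it. For a $2M\times2M$ matrix $S$, let $\Gamma(S)=\bigoplus_l\wedge^lS$ be the operator on $\mathcal F$ whose matrix elements are the minors of $S$.

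Set $P=4(s-X)(s-Y)$ and $a=uP$. For polynomials define
$$[p,p']=\int pp'a\,d\sigma,\qquad \|p\|^2=\int|p|^2|a|\,d\sigma .$$
Since $a=e^{-i\pi\kappa}|a|$ on $I$ and $a=|a|$ elsewhere,
$$\mathrm{Re}\big(e^{i\pi\kappa/2}[\bar p,p]\big)=\sin(\pi\chi/2)\,\|p\|^2. \tag{3}$$
The form is thus nondegenerate on the space $\mathcal P$ of polynomials of degree less than $\nu$. Each polynomial $p$ has a unique representative $\Pi p\in p+\mathcal P$ with $[\Pi p,v]=0$ for all $v\in\mathcal P$.

Define $2M\times2M$ matrices $B$ and $K_x$, indexed from $0$, by
$$B_{ij}=[\Pi h_{\nu+i},\Pi h_{\nu+j}],\qquad 2(s-X)h_{\nu+j}\equiv\sum_i(K_x)_{ij}h_{\nu+1+i},$$
where the congruence is modulo polynomials of degree at most $\nu$. The matrix $K_x$ is triangular and invertible. Define $K_y$ in the same way.

**Lemma 1.** *There is a number $\rho_*\ne0$ such that $Q\mathcal OQ=\rho_*\Gamma(\Sigma)$, where $\Sigma=(K_y^{-1})^{\top}BK_x^{-1}$.*

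*Proof.* Let $v_j^x=\sum_i(K_x^{-1})_{ij}h_{\nu+i}$. Then $2(s-X)\Pi v^x_j$ differs from $h_{\nu+1+j}$ by a polynomial of degree at most $\nu$.

In a Slater determinant from $\mathcal F$, the core rows span all such polynomials. Row operations therefore replace the core by
$$1,\quad 2(s-X)h_0,\quad\dots,\quad 2(s-X)h_{\nu-1},$$
at the cost of a nonzero factor independent of the state. They also replace each occupied window level by $2(s-X)\Pi v_j^x$. When the first coordinate equals $x$, only the constant row survives in the first column.

Do the same with $y$ for the second determinant in (1). That determinant is real, so the conjugation can be dropped. By Andréief's identity, (1) becomes a fixed nonzero factor times the determinant of $[\cdot,\cdot]$ between the remaining rows; the factorials cancel. By the definition of $\Pi$, this matrix is block diagonal. One block is $([h_i,h_j])_{i,j<\nu}$, which is invertible by (3). The other is the submatrix of $([\Pi v_i^y,\Pi v_j^x])=\Sigma$ selected by the two states. ∎

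**Levels near the Fermi energy.** Write $w=e^{i\omega}$, and let $\oint$ denote the mean over $\omega$. A subscript $0$ on $a$, $u$ or $P$ means that $s,X,Y$ are replaced by $\cos\omega,\cos\theta,\cos\varphi$.

**Lemma 2.** *If $g$ is one of $a$, $|a|$, $u|a|$, and $|m-N|,|m'-N|\le N^{1/4}$, then*
$$\int h_mh_{m'}\,g\,d\sigma=\oint g_0\,w^{m-m'}+O(N^{-1/2}).$$

*Proof.* Each $g$ is a combination of $P$ and $P1_I$ with bounded coefficients. In the basis $h_m$, multiplication by $s$ is the Jacobi matrix $J$ with off-diagonal entries $\frac12\sqrt{m/N}$. Extend it by zero to $\ell^2(\mathbb Z)$, and let $J_0$ have all off-diagonal entries equal to $\frac12$. We compare $g(J)$ with $g(J_0)$. For the quadratic polynomial $P$ the comparison is immediate.

Let $\hat m$ be the index operator and $e_m$ the basis vectors. In $\ell^2$ norms,
$$\|(J-J_0)v\|\le N^{-1}\|(|\hat m-N|+1)v\|,\qquad \|(\hat m-N)e^{i\xi J_0}e_m\|\le|m-N|+|\xi|.$$
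Duhamel's formula then gives
$$\|(e^{i\xi J}-e^{i\xi J_0})e_m\|\le\min\{2,\ |\xi|(2N^{1/4}+|\xi|)/N\}.$$
The function $P1_I=\min(P,0)$ is continuous and compactly supported, and its derivative has bounded variation. Its Fourier transform is therefore $O((1+\xi^2)^{-1})$. Integrating over $\xi$ gives the error $O(N^{-1/2})$. Replacing $X,Y$ by $\cos\theta,\cos\varphi$ costs a further $O(1/R)$. ∎

**Factorization.** Let $W$ be the lowering matrix on $\mathbb C^{2M}$, with $We_j=e_{j-1}$ and $We_0=0$.

**Lemma 3.** *The trace norm of $\Sigma-\Sigma_\infty$ is $O(M^6\eta)$, where*
$$\Sigma_\infty=\zeta\exp\Big(-\sum_{k\ge1}\frac{\bar\gamma_k}k(W^\top)^k\Big)\exp\Big(\sum_{k\ge1}\frac{\gamma_k}kW^k\Big).$$

*Proof.* We factorize $a_0$, build approximate orthogonal polynomials from the factor, and control their error with (3).

*(i) The factor.* Define, with principal powers,
$$D(w)=\big[(1-we^{i\theta})(1-we^{-i\varphi})\big]^{\frac{1+\kappa}2}\big[(1-we^{-i\theta})(1-we^{i\varphi})\big]^{\frac{1-\kappa}2}.$$
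Equivalently,
$$\log D=-\sum_{k\ge1}\frac{w^k}k\big[\cos k\theta+\cos k\varphi+i\kappa(\sin k\theta-\sin k\varphi)\big]. \tag{4}$$
The Fourier series of $\log a_0=\log|P_0|-i\pi\kappa1_{\{\varphi<|\omega|<\theta\}}$ shows that $a_0=\zeta D(w)D(1/w)$. The product formula shows that $P_0=w^2D(1/w)\overline{D(w)}$. Hence
$$u_0/D=\zeta w^{-2}/\bar D \tag{5}$$
almost everywhere on the circle.

Let $d(\omega)$ be the distance on the circle from $\omega$ to $\{\pm\theta,\pm\varphi\}$. Then
$$\frac{|a_0|}{|D|^2}=\left|\frac{\sin\frac{\omega-\theta}2}{\sin\frac{\omega+\theta}2}\cdot\frac{\sin\frac{\omega+\varphi}2}{\sin\frac{\omega-\varphi}2}\right|^\kappa=O(d^{-\kappa}). \tag{6}$$
Indeed, the first quotient has modulus at most one for $0\le\omega\le\pi$, and the second for $-\pi\le\omega\le0$. The bound stays uniform when the singular points merge.

*(ii) A polynomial approximation of $1/D$.* Put $\epsilon=N^{-1/10}$ and $D_\epsilon(w)=D((1-\epsilon)w)$. For $|w'|=1$, the ratio $(1-w')/(1-(1-\epsilon)w')$ has modulus at most $2$ and differs from $1$ by at most $2\epsilon/|1-w'|$. Thus $D/D_\epsilon-1=O(\min\{1,\epsilon/d\})$, and (6) gives
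$$\oint|a_0|\,|1/D_\epsilon-1/D|^2=O(\epsilon^{1-\kappa})=O(\eta^2).$$

Let $F$ be the Taylor polynomial of $1/D_\epsilon$ of degree $\lfloor N^{1/5}\rfloor$. The coefficients of $1/D$ are dominated by those of $(1-w)^{-2}$. So the truncation error is smaller than any power of $1/N$, and
$$\oint|a_0|\,|F-1/D|^2=O(\eta^2),\qquad \sum_k|F_k|\le N^{1/5}. \tag{7}$$

*(iii) Approximate orthogonality.* For $0\le j<2M$ set
$$p_j=\sum_kF_kh_{\nu+j-k},\qquad \tilde p_j=\zeta\sum_k\bar F_kh_{\nu+j+2+k}.$$
Under the correspondence $h_{\nu+l}\leftrightarrow w^{-l}$, these become $w^{-j}F$ and $\zeta w^{-j-2}\bar F$.

Lemma 2 converts quadratic expressions in these polynomials into integrals over the circle. By (7), the error is $O(N^{2/5-1/2})=O(\eta^2)$. Using (5), (6) and (7), we find
$$\|up_j-\tilde p_j\|^2=\oint|a_0|\,|u_0F-\zeta w^{-2}\bar F|^2+O(\eta^2)=O(\eta^2),$$
$$[p_i,p_j]=\oint w^{j-i}F(w)F(1/w)a_0+O(\eta^2)=\zeta\delta_{ij}+O(\eta).$$

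If $v\in\mathcal P$, then $vP$ has degree at most $\nu+1$ and is orthogonal to $\tilde p_j$ in $L^2(\sigma)$. Therefore
$$|[p_j,v]|=\Big|\int(up_j-\tilde p_j)\,vP\,d\sigma\Big|=O(\eta)\|v\|.$$
Let $r_j=p_j-\Pi p_j\in\mathcal P$ and take $v=\bar r_j$. Since $[p_j,\bar r_j]=[r_j,\bar r_j]$, Eq. (3) gives $\|r_j\|=O(\eta)$. Consequently
$$[\Pi p_i,\Pi p_j]=[p_i,p_j]-[r_i,r_j]=\zeta\delta_{ij}+O(\eta). \tag{8}$$

*(iv) Conclusion.* Modulo $\mathcal P$, the coefficients of $p_j$ form the $j$th column of $F(W)=D_\epsilon(W)^{-1}$. The absolute values of the Taylor coefficients of $D$ sum to at most $16$. Hence $\|D_\epsilon(W)\|\le16$ and $D_\epsilon(W)-D(W)=O(M\epsilon)$. Equation (8) now yields
$$B=\zeta D(W)^\top D(W)+O(M\eta).$$

The Hermite recurrence gives $K_x=1-2W\cos\theta+W^2+O(N^{-1/2})$. The inverse of $1-2W\cos\theta+W^2$ is $O(M^2)$, because its $k$th coefficient is bounded by $k+1$. It therefore differs from $K_x^{-1}$ by $O(M^4N^{-1/2})$. By (4),
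$$\frac{D(w)}{1-2w\cos\theta+w^2}=e^{\sum_k\gamma_kw^k/k},\qquad \frac{D(w)}{1-2w\cos\varphi+w^2}=e^{-\sum_k\bar\gamma_kw^k/k}.$$
Thus $\Sigma-\Sigma_\infty=O(M^5\eta)$. The trace norm is larger by at most a factor $2M$. ∎

**Bosonization.** Embed $\mathcal F$ in the semi-infinite wedge space by adding filled levels with negative indices. For $k\ge1$ let $b_k=k^{-1/2}\sum_mc^\dagger_{m-k}c_m$, where $c_m$ annihilates level $m$.

We use the standard boson–fermion correspondence [17]. The $b_k$ are canonical boson operators. Each sector of fixed particle number is their Fock space, and the excitation energy in that sector is $\sum_kk\,b_k^\dagger b_k$. Define
$$\mathcal V=\exp\Big(-\sum_{k<2M}\frac{\bar\gamma_k}{\sqrt k}b_k^\dagger\Big)\exp\Big(\sum_{k<2M}\frac{\gamma_k}{\sqrt k}b_k\Big).$$
This is a unitary displacement operator multiplied by $\exp(\frac12\sum_{k<2M}|\gamma_k|^2/k)$. Since $|\gamma_k|\le2$,
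$$\|\mathcal V\|=O(M^2). \tag{9}$$
The operator $\sqrt k\,b_k$ preserves $\mathcal F$ and acts there as the one-body operator $W^k$. With $\hat N$ the physical particle number, it follows that
$$\Gamma(\Sigma_\infty)=\zeta^{\hat N-N+M}Q\mathcal VQ. \tag{10}$$

For a rank-one perturbation,
$$\Gamma(S+|f\rangle\langle g|)=\Gamma(S)+c^\dagger(f)\Gamma(S)c(g),$$
and $\|c(g)\|=\|g\|$. Applying this to the terms of a singular value decomposition, one at a time, gives
$$\|\Gamma(S+E)-\Gamma(S)\|\le(e^{\|E\|_1}-1)\|\Gamma(S)\|,$$
where $\|E\|_1$ is the trace norm. Lemmas 1 and 3, with (9) and (10), now give
$$Q\mathcal OQ/\rho_*=\zeta^{\hat N-N+M}Q\mathcal VQ+O(M^8\eta).$$
In the $N$-particle ground state $\langle\mathcal V\rangle=1$, so $\rho_0/\rho_*=\zeta^M+O(M^8\eta)$. Dividing the two relations leaves an error $O(M^{10}\eta)$, and $M^{10}\eta\le N^{-\chi/100}$. We have proved the following.

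**Theorem 1.** *Let $0<\chi\le1$. Uniformly for $-R-1\le x\le y\le R+1$ and $1\le M\le N^{\chi/250}$, we have $\rho_0(x,y)\neq0$ for large $N$, and*
$$\Big\|Q\Big(\frac{\mathcal O}{\rho_0(x,y)}-\zeta^{\hat N-N}\mathcal V\Big)Q\Big\|=O(N^{-\chi/100}).$$

The theorem applies to every pure or mixed state in $\mathcal F$, whether stationary or not.

## III. ROBDM and momentum distribution at finite temperature

Let $\rho_T$ be the thermal ROBDM and $q=e^{-1/T}$. In the grand-canonical ensemble, take $N$ to be an integer nearest to the chemical potential $\mu$. Define
$$\Theta_T=\exp\Big(-\sum_{k\ge1}\frac{|\gamma_k|^2}{k(e^{k/T}-1)}\Big),\qquad 
Z_T=\frac{\sum_{l\in\mathbb Z}\zeta^{\,l}\,q^{(N+l-\mu)^2/2}}{\sum_{l\in\mathbb Z}q^{(N+l-\mu)^2/2}} . \tag{11}$$
In the canonical ensemble, set $Z_T=1$ instead.

**Theorem 2.** *Let $0<\chi\le1$. In either ensemble, uniformly for $0<T\le N^{\chi/300}$ and $-R-1\le x\le y\le R+1$,*
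$$\rho_T(x,y)=\rho_0(x,y)\big[Z_T\Theta_T+O(N^{-\chi/100})\big]+O(N^{-\infty}). \tag{12}$$
*Here $O(N^{-\infty})$ denotes a quantity smaller than every power of $1/N$.*

*Proof.* Take $M=\lfloor N^{\chi/250}\rfloor$, so that $M/T\ge\frac12N^{\chi/1500}$. We compare the physical Gibbs measure with the Gibbs measure on the wedge space. Conditioned on $\mathcal F$, they coincide.

In the canonical case, wedge states are partitions $\lambda$ with weight $q^{|\lambda|}$, and physical states are those with at most $N$ parts. A state lies in $\mathcal F$ when it has at most $M$ parts, each of size at most $M$. A part of size $k$ is present with probability $q^k$, and conjugation of partitions preserves the weight. The probability of lying outside $\mathcal F$ is therefore $O(\sum_{k>M}q^k)$ for both measures.

In the grand-canonical case, the Fermi–Dirac law bounds this probability by $2\sum_{k\ge M}q^k$. In both cases it is $O(N^{-\infty})$.

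In an $N'$-particle eigenstate, Cauchy–Schwarz gives $|\langle\mathcal O\rangle|\le N'\sup_m\|\phi_m\|_\infty^2\le N'$. Also $\langle\hat N^2\rangle=O(N^2)$. States outside $\mathcal F$ thus contribute $O(N^{-\infty})$ to $\rho_T$. By (9), the same holds for their contribution to the average of $\zeta^{\hat N-N}\mathcal V$.

By Theorem 1, it remains to compute that average in the wedge space. There the oscillators are independent of one another and of the particle number. Oscillator $k$ contributes $\exp[-|\gamma_k|^2/(k(e^{k/T}-1))]$. Including the terms $k\ge2M$ costs $O(N^{-\infty})$. The sector with $N+l$ particles has weight proportional to $q^{(N+l-\mu)^2/2}$, which produces $Z_T$. ∎

**Closed form.** Let $\vartheta_1$ be the odd Jacobi theta function with nome $q^{1/2}$, and put
$$\vartheta(v)=\frac{\vartheta_1(v)}{\vartheta_1'(0)}=\mathcal T(v)\sin v .$$
Its product formula gives
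$$\mathcal T(v)=\prod_{m\ge1}\frac{1-2q^m\cos2v+q^{2m}}{(1-q^m)^2}=\exp\sum_{k\ge1}\frac{2(1-\cos2kv)}{k(e^{k/T}-1)}.$$
From (2),
$$|\gamma_k|^2=(1+\kappa^2)[1-\cos k(\theta-\varphi)]+(1-\kappa^2)\Big[\frac{\cos2k\theta+\cos2k\varphi}2-\cos k(\theta+\varphi)\Big].$$
Therefore
$$\Theta_T=\frac{[\mathcal T(\theta)\mathcal T(\varphi)]^{(1-\kappa^2)/4}}{\mathcal T(\frac{\theta-\varphi}2)^{(1+\kappa^2)/2}\,\mathcal T(\frac{\theta+\varphi}2)^{(1-\kappa^2)/2}}. \tag{13}$$

For separated points in the bulk, the ground-state factor can also be made explicit. Below, $G$ is the Barnes function and
$$A_\kappa=\frac{8^{-\kappa^2/2}}{2\pi}\,G\big(\tfrac{3+\kappa}2\big)^2G\big(\tfrac{3-\kappa}2\big)^2,\qquad S=\int_x^y\sqrt{2N-t^2}\,dt .$$

**Theorem 3.** *Let $0<\chi\le1$ and $T=o(\log N)$; in particular, $T$ may be any fixed temperature. There is $\delta>0$ such that, in the canonical ensemble and uniformly on compact subsets of $-1<X<Y<1$,*
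$$\rho_T=\frac{A_\kappa\,e^{i\kappa(\pi/2-S)}}{(N\sin\theta\sin\varphi)^{\kappa^2/2}}\;
\frac{[\vartheta(\theta)\vartheta(\varphi)]^{(1-\kappa^2)/4}}{\vartheta(\frac{\theta-\varphi}2)^{(1+\kappa^2)/2}\,\vartheta(\frac{\theta+\varphi}2)^{(1-\kappa^2)/2}}\;\big[1+O(N^{-\delta})\big]. \tag{14}$$

*Proof.* Since $e^{k/T}-1\ge k/T$, we have $\Theta_T\ge e^{-7T}$. By (12) and (13), it suffices to prove (14) at $T=0$, where $\vartheta=\sin$. That formula is the leading term found in Ref. [8]. We deduce it from Ref. [10], extending the range of $\chi$.

Let $m=N-1$, $t_1=x/\sqrt{2m}=\cos\theta'$ and $t_2=y/\sqrt{2m}=\cos\varphi'$. Then
$$\rho_0=\frac{(4m)^me^{-(x^2+y^2)/2}}{\sqrt\pi\,m!}\,\mathcal E(\kappa),\qquad 
\mathcal E(\kappa)=\mathbb E\prod_{i=1}^m|s_i-t_1||s_i-t_2|\,e^{-i\pi\kappa1_{(t_1,t_2)}(s_i)},$$
where the $s_i$ are GUE eigenvalues with weight $e^{-2ms^2}$.

We use Theorem 1.1 of Ref. [10], with root exponents $\alpha_1=\alpha_2=1$ and jump exponents $\beta_1=-\beta_2=\kappa/2$. It states that $\mathcal E=\mathcal E_{\rm as}[1+O(m^{-1/2}\log m)]$, uniformly for complex $|\kappa|\le\frac14$ and for $t_1,t_2$ separated from each other and from $\pm1$. Here
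$$\mathcal E_{\rm as}=\frac{\pi\sqrt2\,A_\kappa\,e^{m(t_1^2+t_2^2)}\,m^{(1-\kappa^2)/2}\,(\sin\theta'\sin\varphi')^{(1-3\kappa^2)/4}}{(4e)^m(\sin\frac{\theta'-\varphi'}2)^{(1+\kappa^2)/2}(\sin\frac{\theta'+\varphi'}2)^{(1-\kappa^2)/2}}\;e^{i\kappa(\pi/2-S')},$$
$$S'=\theta'-\varphi'+2m\int_{t_1}^{t_2}\sqrt{1-s^2}\,ds=S+O(1/N).$$
By Stirling's formula, $\mathcal E_{\rm as}$ gives (14) at $T=0$. It remains to extend the approximation to $|\kappa|<1$.

Andréief's identity gives $\mathcal E(\kappa)/\mathcal E(0)=e^{\Lambda(\kappa)}$, with
$$\Lambda(\kappa)=\sum_j\log(1-\tau_j+\tau_je^{-i\pi\kappa}).$$
The numbers $\tau_j\in[0,1]$ are the eigenvalues of $1_{(t_1,t_2)}$ compressed to polynomials of degree less than $m$, for the weight $|s-t_1||s-t_2|e^{-2ms^2}$.

The function $\Lambda$ is analytic for $|\kappa|<1$. On smaller discs each summand equals $-i\pi\kappa\tau_j+O(\tau_j(1-\tau_j))$. Since $\Lambda''(0)=-\pi^2\sum_j\tau_j(1-\tau_j)$, it follows that
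$$\Lambda(\kappa)=\kappa\Lambda'(0)+O(|\Lambda''(0)|).$$
The function $\Lambda_{\rm as}=\log[\mathcal E_{\rm as}(\kappa)/\mathcal E_{\rm as}(0)]$ is also analytic there, and equals $\kappa\Lambda_{\rm as}'(0)+O(\log m)$.

On $|\kappa|\le\frac14$ we know that $\Lambda-\Lambda_{\rm as}=O(m^{-1/2}\log m)$. By Cauchy's formula, the first two derivatives of $\Lambda$ and $\Lambda_{\rm as}$ at zero agree up to $o(1)$. Hence $\Lambda-\Lambda_{\rm as}=O(\log m)$ on every disc of radius less than one. Hadamard's three-circle theorem improves this to $O(m^{-\delta})$ at each fixed $|\kappa|<1$. ∎

**Dependence on temperature and ensemble.** The modular transformation gives $\vartheta(v)\sim e^{-2Tv^2}\sinh(2\pi Tv)/(2\pi T)$ as $T\to\infty$, for $v>0$ bounded away from $\pi$. Put $\Delta=\theta-\varphi$. In the bulk, with $T\Delta$ fixed, we obtain
$$\Theta_T\to\Big(\frac{\pi T\Delta}{\sinh\pi T\Delta}\Big)^{(1+\kappa^2)/2}.$$
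This is the conformal crossover from algebraic to exponential decay.

At fixed bulk points with $\Delta>0$, we instead find
$$\log\Theta_T=-\tfrac\pi2(1+\kappa^2)T\Delta+\tfrac12\kappa^2T\Delta^2+O(\log T).$$
Poisson summation gives $\log|Z_T|=-\frac12\kappa^2T\Delta^2+o(1)$ in the grand-canonical ensemble, which cancels the quadratic term.

For bosons $Z_T=1$, and the ensembles agree. For anyons they differ at leading order in $N$, and the canonical gas retains more coherence. The reason is that each added particle multiplies the ROBDM by the phase $\zeta$.

**Momentum distribution.** Let $g_k,g_k'$ be independent standard Gaussian variables, and set
$$\Phi(x)=\sum_{k\ge1}\sqrt{\frac2{k(e^{k/T}-1)}}\,\big(g_k\cos k\theta+\kappa g_k'\sin k\theta\big).$$
Then $\Theta_T=\mathbb E\,e^{i[\Phi(x)-\Phi(y)]}$. In the canonical ensemble, Theorem 2 thus says that the thermal ROBDM is the ground-state ROBDM dephased by a Gaussian field. This is the picture of Ref. [12], established here for impenetrable particles.

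Outside the square $|x|,|y|\le R+1$, both $\rho_T$ and $\rho_0$ have $L^1$ and $L^2$ norms $O(N^{-\infty})$. This follows from $|\rho(x,y)|^2\le\rho(x,x)\rho(y,y)$, the decay of Hermite functions beyond their turning points, and the exponentially small occupation of levels above the window. Therefore, uniformly in $k$ and in the temperature range of Theorem 2,
$$n_T(k)=\frac1{2\pi}\iint Z_T\Theta_T\,\rho_0\,e^{-ik(x-y)}dx\,dy+O\Big(N^{-\chi/100}\iint|\rho_0|\Big)+O(N^{-\infty}).$$

For bosons $\rho_0\ge0$, so the error is $O(N^{-1/100})$ relative to the ground-state peak $n_0(0)$. For the same reason, the natural occupation numbers of the bosonic $\rho_T$ equal those of $\Theta_T\rho_0$, up to $O(N^{-1/100})$ times the largest ground-state occupation.

## IV. Tan's contact at finite temperature

We now take $N$ (or $\mu$), $T$ and $0\le\chi\le1$ to be arbitrary and fixed. For the ground state on a ring, Santachiara and Calabrese found that the tail first becomes asymmetric at order $k^{-9}$ [18]. Finite coupling is treated in Ref. [19], and the scaling of the canonical contact in Ref. [20]. Here we obtain the complete dependence of the thermal tail on the statistics.

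Let $\rho_j^F$ be the fermionic $j$-body density matrix. Define the $j$-body contacts
$$\mathcal C_j=\int d\xi\lim_{x_1,\dots,x_j\to\xi}\frac{\rho_j^F(\mathbf x;\mathbf x)}{\prod_{i<l}(x_i-x_l)^2}.$$

**Theorem 4.** *In either ensemble there are real numbers $c_{jl}$, independent of $\chi$, such that as $k\to\pm\infty$*
$$n(k)\sim\sum_{j\ge1}\Big(2\sin\frac{\pi\chi}2\Big)^j\sin\frac{j\pi\chi}2\;\sum_{l\ge0}\frac{c_{jl}}{k^{(j+1)^2+2l}}. \tag{15}$$
*With $n_b$ the bosonic distribution and $C_b=2\mathcal C_2/\pi$ its contact,*
$$\tfrac12[n(k)+n(-k)]=\tfrac12(1-\cos\pi\chi)\,n_b(k)+O(k^{-16}), \tag{16}$$
$$n(k)-n(-k)=\frac{448}\pi\sin^2\frac{\pi\chi}2\,\sin\pi\chi\;\frac{\mathcal C_3}{k^9}+O(k^{-11}), \tag{17}$$
$$\int_0^\infty k^3[n(k)-n(-k)]\,dk=-\frac\pi2\,C_b\sin\pi\chi . \tag{18}$$

*Proof.* Let $g(r)=\int\rho(\xi-\frac r2,\xi+\frac r2)\,d\xi$. Then $n(k)=\pi^{-1}\mathrm{Re}\int_0^\infty g(r)e^{ikr}dr$.

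Consider an $N'$-particle eigenstate of energy $E$. By (1), the derivative $g^{(p)}$ on $r\ge0$ is a sum of $O(N'^{p+1})$ integrals. Each contains two derivatives of $\psi^F$, a bounded factor, and at most $p$ further coordinates pinned to $x$ or $y$. Cauchy–Schwarz and the weighted Sobolev inequality in the pinned variables bound the sum by $(1+r)^{-2}$ times a polynomial in $E$. This bound can be averaged over either ensemble. Repeated integration by parts is therefore justified, and
$$n(k)\sim\frac1\pi\sum_p\mathrm{Re}\big[g^{(p)}(0^+)(i/k)^{p+1}\big].$$

Lenard's expansion reads $g=\sum_j(e^{i\pi\chi}-1)^jI_j$ for $r\ge0$, where
$$I_j(r)=\frac{r^j}{j!}\int d\xi\int_{[0,1]^j}d\mathbf s\;\rho^F_{j+1}\big(\xi-\tfrac r2,\mathbf t;\,\xi+\tfrac r2,\mathbf t\big),\qquad t_i=\xi+r(s_i-\tfrac12).$$
The kernel is smooth, real and symmetric, so $I_j(-r)=(-1)^jI_j(r)$. It is divisible by a Vandermonde determinant in each set of variables, so $I_j=O(r^{j(j+2)})$. Thus only $p=j(j+2)+2l$ contributes. For these $p$,
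$$\mathrm{Re}\big[(e^{i\pi\chi}-1)^ji^{p+1}\big]=-(-1)^{(j+p)/2}\Big(2\sin\frac{\pi\chi}2\Big)^j\sin\frac{j\pi\chi}2 .$$
This proves (15). Even powers come only from odd $j$, and $j=3$ begins at $k^{-16}$, which proves (16).

The elementary integrals
$$\int_0^1s(1-s)\,ds=\frac16,\qquad \iint_{[0,1]^2}(s_1-s_2)^2\prod_{i=1}^2s_i(1-s_i)\,d\mathbf s=\frac1{360}$$
give $I_1=-\mathcal C_2r^3/6+\cdots$ and $I_2=\mathcal C_3r^8/720+\cdots$. These yield the value of $C_b$ and (17).

Finally, $\mathrm{Im}\,g(r)=-\int_0^\infty[n(k)-n(-k)]\sin kr\,dk$. By (17) we may differentiate three times at $r=0$. The left side gives $-\mathcal C_2\sin\pi\chi$, which proves (18). ∎

The relation of Hao and Song is the $k^{-4}$ term of (16). Equation (16) shows that the same factor governs every even power through $k^{-14}$. Equation (18) shows that, for $0<\chi<1$ and at least two particles, the asymmetry survives at every temperature and is itself a measure of the contact.

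## V. Summary

We have proved that the anyon bilinear in a harmonic trap reduces, near the Fermi level, to its ground-state value times a vertex operator. The thermal ROBDM is consequently the ground-state ROBDM multiplied by the theta-function factors (11) and (13), uniformly over the cloud. In the bulk this gives the closed formula (14), including its amplitude and phase. Fluctuations of the particle number produce an additional leading-order loss of coherence for anyons, but not for bosons.

The temperature range $T\le N^{\chi/300}$ contains the full crossover from algebraic to exponential decay. The exponents have not been optimized, and the proof does not reach temperatures comparable with the Fermi energy. It also relies on the polynomial structure of the harmonic trap and excludes the fermionic endpoint. The tail expansion (15) and the sum rule (18) hold for all particle numbers, temperatures and statistics.

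## References

[1] M. D. Girardeau, Phys. Rev. Lett. **97**, 100402 (2006).

[2] Y. Hao and Y. Song, arXiv:1608.03387.

[3] A. Lenard, J. Math. Phys. **7**, 1268 (1966).

[4] P. Vignolo and A. Minguzzi, Phys. Rev. Lett. **110**, 020403 (2013).

[5] O. I. Pâţu, arXiv:2006.09424.

[6] P. J. Forrester, N. E. Frankel, T. M. Garoni, and N. S. Witte, Phys. Rev. A **67**, 043607 (2003).

[7] I. V. Krasovsky, Duke Math. J. **139**, 581 (2007).

[8] G. Marmorini, M. Pepe, and P. Calabrese, J. Stat. Mech. (2016) 073106.

[9] S. Scopa, L. Piroli, and P. Calabrese, J. Stat. Mech. (2020) 093103.

[10] C. Charlier, Int. Math. Res. Not. **2019**, 7515; arXiv:1706.03579.

[11] O. I. Pâţu, V. E. Korepin, and D. V. Averin, arXiv:0912.3633; F. Göhmann, K. K. Kozlowski, M. D. Minin, and A. Weiße, arXiv:2611.08350.

[12] D. S. Petrov, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. **85**, 3745 (2000).

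[13] Y. Brun and J. Dubail, SciPost Phys. **2**, 012 (2017).

[14] A. Takács, Y. Zhang, P. Calabrese, J. Dubail, M. Rigol, and S. Scopa, Phys. Rev. A **111**, 033317 (2025).

[15] A. E. Mattsson, S. Eggert, and H. Johannesson, Phys. Rev. B **56**, 15615 (1997).

[16] D. Bump and P. Diaconis, J. Combin. Theory Ser. A **97**, 252 (2002); C. A. Tracy and H. Widom, SIAM J. Matrix Anal. Appl. **23**, 1194 (2002); R. Lyons, Geom. Funct. Anal. **13**, 574 (2003).

[17] V. G. Kac and A. K. Raina, *Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras* (World Scientific, 1987).

[18] R. Santachiara and P. Calabrese, J. Stat. Mech. (2008) P06005.

[19] R. Hidalgo-Sacoto, T. Busch, and D. Blume, arXiv:2505.17669.

[20] F. T. Sant'Ana, arXiv:2605.15994.
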